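# Finite groups whose subgroups of odd prime order are all fused

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhu classified the finite $p$-groups whose automorphism group is transitive on the elements of order $p$. For $p=2$, Guo and Zhu extended this to arbitrary finite groups, and they posed the problem for every prime. We solve it for all odd primes. In particular, the Sylow $p$-subgroups of such a group are homocyclic, apart from one family of $3$-groups and one group of order $5^3$.

## 1. Introduction

Elements or subgroups of a finite group $G$ are *fused* if they lie in one $\operatorname{Aut}(G)$-orbit.

### Previous results

Li and Zhu [LZ] proved that a $p$-group whose elements of order $p$ are fused is homocyclic, generalized quaternion, or a Suzuki $2$-group. The odd case is due to Shult [Sh].

For $p=2$ the restriction to $p$-groups has since been removed. Li and Zeng [LZe] solved Brauer's Problem 33 by finding the Sylow $2$-subgroups of groups with one class of involutions. Guo and Zhu [GZ] characterized the groups whose involutions are fused, and posed the following.

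> **Problem** [GZ, Problem 1.1]. Characterize finite groups in which all elements (or subgroups) of order $p$, with $p$ prime, are conjugate or fused.

For odd $p$, the $p$-solvable case goes back to Gaschütz–Yen [GY] and Shult. Külshammer, Navarro, Sambale and Tiep [KNST] treated the stronger hypothesis that *all* nontrivial $p$-elements are *conjugate*. They showed that the Sylow subgroups are then elementary abelian or extraspecial of order $p^3$. The exceptions ${}^2F_4(q)'$, $Ru$, $J_4$ and $Th$ below already appear in their work.

### New results

We solve the Problem for every odd prime. Let
$$\operatorname{Inn}(G)\le A\le \operatorname{Aut}(G),$$
so that conjugacy and fusion are both covered. Put $\bar G=G/O_{p'}(G)$, and let $\bar A$ be the group induced by $A$ on $\bar G$.

**Theorem A.** *Let $p$ be an odd prime dividing $|G|$. Then $A$ is transitive on the subgroups of order $p$ of $G$ if and only if one of the following holds.*

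* **(a)** *The Sylow $p$-subgroups of $G$ are cyclic.*
* **(b)** *$\bar G=P\rtimes H$, where $P$ is a homocyclic $p$-group and $H$ is a $p'$-group, and $\bar A$ is transitive on the $1$-spaces of $\Omega_1(P)$.*
* **(c)** *$\bar G$ is almost simple with socle $T$, $p\nmid|\bar G:T|$, and $(p,T,\bar A)$ appears in Table 1.*

**Table 1.**

| Row | $p$ | $T$ | Condition on $\bar A\le\operatorname{Aut}(T)$ |
|---|---|---|---|
| 1 | any | $PSL_2(p^f)$, $f\ge2$ | $f$ odd, or $\bar A\not\le P\Sigma L_2(p^f)$ |
| 2 | 3 | $PSL_3^\epsilon(q)$, $(q-\epsilon)_3=3$, $q>2$ | none |
| 3 | 3 | $Sp_4(2^f)$, $f\ge2$ | graph |
| 4 | 3, 5 | ${}^2F_4(2^f)'$, $f$ odd | none |
| 5 | 5 | $P\Omega_8^+(q)$, $q\equiv\pm2 \pmod 5$ | triality |
| 6 | 5 | $G_2(3^f)$, $f$ even | graph |
| 7 | 5 | $F_4(q),E_6(q),{}^2E_6(q),E_7(q)$, $q\equiv\pm2\pmod 5$ | none |
| 8 | 7 | $F_4(2^f)$, $3\nmid f$ | graph |
| 9 | 11 | $E_8(q)$, $q\not\equiv0,\pm1\pmod{11}$ | none |
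| 10 | 11 | ${}^2F_4(2^f)$, $f\equiv5\pmod{10}$ | none |
| 11 | 3 | $M_{11},M_{22},M_{23},HS,O'N,Ru,J_4$ | none |
| 12 | 5 | $He,Fi_{22},Fi_{23},Fi_{24}',Th$ | none |
| 13 | 7 | $Th,B$ | none |
| 14 | 11 | $M$ | none |

Here $\epsilon=1$ denotes the linear group, $\epsilon=-1$ the unitary group, and $n_3$ the $3$-part of $n$. "Graph" means that $\bar A$ is not contained in the index $2$ subgroup generated by inner and field automorphisms. "Triality" means that the image of $\bar A$ in the group $S_3$ of diagram symmetries has order divisible by $3$.

Proposition 4 identifies the groups $H$ in (b). They are exactly the normal $p'$-subgroups of the transitive linear groups listed by Huppert and Hering.

Clearly $A$ is transitive on *elements* of order $p$ if and only if it is transitive on subgroups $X$ of order $p$ and $N_A(X)$ induces $\operatorname{Aut}(X)$. In case (c) this can be made explicit.

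**Theorem B.** *In case (c), $A$ is transitive on the elements of order $p$, with exactly two exceptions:*

* *row 1 with $\bar A\le P\Sigma L_2(p^f)$;*
* *row 10 with $5$ dividing $|\operatorname{Aut}(T):\bar A|$.*

The next result solves the analogue of Brauer's Problem 33 for odd primes. For $a\ge1$ let
$$P_a=\{(u,v,w)\in (C_{3^a})^3: uvw=1\}\rtimes C_3,$$
where $C_3$ permutes the coordinates cyclically.

**Corollary C.** *For a nontrivial $p$-group $P$ with $p$ odd, the following are equivalent.*

1. *$P$ is a Sylow subgroup of a group whose subgroups of order $p$ are fused.*
2. *$P$ is a Sylow subgroup of a group with one conjugacy class of elements of order $p$.*
3. *$P$ is homocyclic, or $P\cong P_a$ for some $a\ge1$, or $P\cong5^{1+2}_+$.*

Thus for $p\ge7$ the conclusion of the Li–Zhu theorem holds for Sylow subgroups of arbitrary finite groups. Using [GZ] for $p=2$, we also obtain a statement for all primes.

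**Corollary D.** *Let $p$ be any prime and $\mathcal F$ a saturated fusion system on a finite $p$-group $S$, with $O_p(\mathcal F)\ne1$. Suppose $\operatorname{Aut}(\mathcal F)$ is transitive on the $\mathcal F$-classes of subgroups of order $p$. Then $S$ is homocyclic, generalized quaternion, or a Suzuki $2$-group.*

The classification in [LZ] is the case $\mathcal F=\mathcal F_S(S)$. Our proofs use the classification of finite simple groups.

## 2. Quoted results

Except in Corollary D, $p$ is odd.

**(Q1)** (Itô [Hu, IV.5.5].) A group whose elements of order $p$ are all central has a normal $p$-complement.

**(Q2)** (Shult [Sh].) A $p$-group whose subgroups of order $p$ are fused is abelian, hence homocyclic.

**(Q3)** (Hering; see [Li, Appendix 1].) Let $X\le GL_n(p)$ be nonsolvable and transitive on nonzero vectors. Then the last term $X^{(\infty)}$ of its derived series is $SL_m(q)$ or $Sp_{2m}(q)$ on the natural module, or one of $SL_2(5)$, $SL_2(13)$, $2^{1+4}.A_5$.

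For $T$ simple of Lie type in characteristic $\ell$, write $T=\mathbf G^F/Z(\mathbf G^F)$, where $\mathbf G$ is a simply connected simple algebraic group. We treat the Tits group with the sporadic groups. We regard $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $PSL_2(9)$, $PSU_3(3)$ and $PSL_2(8)$.

**(Q4)** (Steinberg; see [MT].) Centralizers of semisimple elements of $\mathbf G$ are connected and reductive. Hence semisimple elements of $\mathbf G^F$ that are conjugate in $\mathbf G$ are conjugate in $\mathbf G^F$. For $x$ in a maximal torus, $\dim\mathbf G-\dim C_{\mathbf G}(x)$ is the number of roots $\alpha$ with $\alpha(x)\ne1$.

**(Q5)** ([GLS, §2.5].) $\operatorname{Aut}(T)$ is a split extension of $\operatorname{Inndiag}(T)$ by the group of field and graph automorphisms. Every automorphism of $T$ is induced by a bijective endomorphism of $\mathbf G$. It therefore preserves $\dim C_{\mathbf G}(x)$, which depends only on the image of $x$ in $T$.

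**(Q6)** (Broué–Malle [BM]; see also [BMM], [MT, §25].) Suppose that $F$ defines an $\mathbb F_q$-structure and $p\nmid q$. Let $e$ be the order of $q$ modulo $p$. Let $r$ be the multiplicity of the cyclotomic polynomial $\Phi_e$ in the order polynomial of $\mathbf G^F$.

* A Sylow $\Phi_e$-torus $\mathbf S$ satisfies $\mathbf S^F\cong (C_{\Phi_e(q)})^r$.
* In a connected reductive $F$-stable subgroup $\mathbf H$, all Sylow $\Phi_e$-tori are $\mathbf H^F$-conjugate.
* $W=N_{\mathbf G^F}(\mathbf S)/C_{\mathbf G^F}(\mathbf S)$ is a complex reflection group. It acts on $E=\Omega_1(O_p(\mathbf S^F))\cong C_p^r$ by a reduction modulo $p$ of its reflection representation.

The same theory applies to ${}^2F_4$, with cyclotomic polynomials over $\mathbb Q(\sqrt2)$.

## 3. Reduction to simple groups

**Lemma 1.** *$A$ is transitive on the subgroups (respectively elements) of order $p$ of $G$ if and only if $\bar A$ is transitive on those of $\bar G$.*

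*Proof.* Let $K=O_{p'}(G)$. Every element of order $p$ of $\bar G$ lifts to an element of order $p$. If $x,y$ are two such lifts, then $\langle x\rangle$ and $\langle y\rangle$ are Sylow subgroups of $K\langle x\rangle$. So $x^k\in\langle y\rangle\cap yK=\{y\}$ for some $k\in K$. ∎

**Lemma 2.** *Suppose $O_{p'}(G)=1$ and $A$ is transitive on the subgroups of order $p$. Then the elements of order $p$ generate a subgroup $V$ that is elementary abelian or nonabelian simple. In the second case $G$ is almost simple with socle $V$.*

*Proof.* Let $V$ be a minimal nontrivial $A$-invariant subgroup. It is normal and characteristically simple, and its order is divisible by $p$. So it contains all elements of order $p$, and by minimality it is generated by them.

Suppose $V=T^k$ with $T$ nonabelian simple. Automorphisms of $V$ preserve the number of nontrivial coordinates of an element, so $k=1$. Then $C_G(V)$ has no element of order $p$, and hence $C_G(V)\le O_{p'}(G)=1$. ∎

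**Proposition 3.** *If $V$ is abelian in Lemma 2, then $G=P\rtimes H$ with $P$ a homocyclic $p$-group and $H$ a $p'$-group acting faithfully on $V=\Omega_1(P)$.*

*Proof.* Put $P=C_G(V)$. By (Q1), $P$ has a normal $p$-complement, which is trivial as $O_{p'}(G)=1$. By (Q2), $P$ is homocyclic. Put $H=G/P\le GL(V)$. By the Schur–Zassenhaus theorem it suffices to show that $p\nmid|H|$.

We use the following Frattini argument, which appears for $p=2$ in [LZe, Lemma 2.4]:

$$\text{if }R\le H\text{ is a }p'\text{-group and }C_V(R)=1,\text{ then }p\nmid |N_H(R)|. \tag{1}$$

To prove (1), let $R_0$ be a complement to $P$ in the preimage of $R$. All such complements are conjugate, so $N_G(R_0)$ maps onto $N_H(R)$. Also $N_G(R_0)\cap V=C_V(R)=1$, so $N_G(R_0)$ has no element of order $p$.

Now suppose $p$ divides $|H|$. Let $X\le GL(V)$ be generated by the scalars and the group induced by $A$. Then $X$ is transitive on nonzero vectors and $H\trianglelefteq X$. In particular, a nontrivial normal subgroup of $X$ fixes no nonzero vector. This gives $O_p(H)=1$ and, by (1), $O_{p'}(H)=1$. Thus $H$ has trivial Fitting subgroup and is nonsolvable.

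By (Q3), $X^{(\infty)}$ has only one nonabelian composition factor. So $X^{(\infty)}/H^{(\infty)}$ is both solvable and perfect, and $H^{(\infty)}=X^{(\infty)}$. This group has trivial Fitting subgroup. As $p$ is odd, (Q3) leaves only $SL_m(q)$ with $m\ge3$.

If $p=3$, let $R$ be the diagonal subgroup of $SL_m(q)$. It fixes no nonzero vector, and a permutation matrix of order $3$ normalizes it.

If $p>3$, let $R$ consist of the diagonal matrices in $SL_m(q)$ whose first two entries are equal. Choose $t\in\mathbb F_q^\times$ with $t^2\ne1$. The elements $\operatorname{diag}(t,t,1,\dots,t^{-2},\dots,1)$ show that $R$ fixes no nonzero vector. A transvection on the first two coordinates centralizes $R$.

Both cases contradict (1). ∎

**Proposition 4.** *Let $P=(C_{p^a})^n$ and let $H\le GL_n(p)$ be a $p'$-group. Up to isomorphism there is a unique group $P\rtimes H$ with the given action on $\Omega_1(P)$. Its elements (equivalently, subgroups) of order $p$ are fused if and only if $N_{GL_n(p)}(H)$ is transitive on nonzero vectors.*

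*Proof.* The restriction map $\operatorname{Aut}(P)\to GL_n(p)$ is onto, and its kernel is a $p$-group. So $H$ has a lift $H_0$, unique up to conjugacy. By the Frattini argument, $N_{\operatorname{Aut}(P)}(H_0)$ maps onto $N_{GL_n(p)}(H)$.

Elements of $N_{\operatorname{Aut}(P)}(H_0)$ extend to automorphisms of $P\rtimes H_0$. Hence $\operatorname{Aut}(P\rtimes H_0)$ induces exactly $N_{GL_n(p)}(H)$ on $\Omega_1(P)$. This group contains the scalars, and the result follows. ∎

## 4. Simple groups

**Proposition 5.** *Let $T$ be nonabelian simple with noncyclic Sylow $p$-subgroups, and let $T\le A\le\operatorname{Aut}(T)$. Then $A$ is transitive on the subgroups of order $p$ of $T$ if and only if $(p,T,A)$ is in Table 1. Transitivity on elements is as stated in Theorem B.*

The proof occupies this section.

### 4.1. Alternating and sporadic groups

If $T=A_n$, then $n\ge2p$. For $n\ne6$, a $p$-cycle and a product of two disjoint $p$-cycles generate subgroups that are not fused. The group $A_6\cong PSL_2(9)$ is covered in §4.2.

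Let $T$ be sporadic or the Tits group, with $p^2$ dividing $|T|$. The Atlas [At] shows that $T$ has either one class of elements of order $p$, or two such classes with different centralizer orders. There is one class exactly in rows 11–14 and for the Tits group with $p=3,5$.

### 4.2. Defining characteristic

Let $T=PSL_2(p^f)$. There are two classes of elements of order $p$. They are represented by $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ with $t$ a nonzero square and a nonsquare. The group $\operatorname{Aut}(T)$ permutes them with kernel $P\Sigma L_2(p^f)$. They give a single class of subgroups exactly when $\mathbb F_p$ contains a nonsquare of $\mathbb F_{p^f}$, that is, when $f$ is odd. This proves both assertions for row 1.

We show that no other group occurs. Let $U$ be a Sylow $p$-subgroup.

If $T={}^2G_2(q)$, distinct Sylow $3$-subgroups intersect trivially, and $U$ has noncentral elements of order $3$. Such an element is central in no Sylow subgroup, so it is not fused to an element of $Z(U)$.

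If $T=G_2(3^f)$, then $Z(U)$ is the direct product of a long and a short root subgroup [GLS, 3.3.1]. The group $N_{\operatorname{Aut}(T)}(U)$ permutes these two factors. By Burnside's argument it controls fusion in $Z(U)$. So a subgroup of order $3$ in a factor is not fused to one lying in neither factor.

In all other cases $\operatorname{Aut}(T)$ preserves the set of long root elements. The following elements have order $p$ and are not long root elements.

* In $SL_n^\epsilon(q)$ with $n\ge3$, and in orthogonal groups of dimension $n\ge7$: an element of Jordan type $(3,1^{n-3})$.
* In $Sp_n(q)$ with $n\ge4$: an element of Jordan type $(2^2,1^{n-4})$.
* In $G_2$, $F_4$, ${}^3D_4$ and ${}^2E_6$: a short root element of the finite group.
* In $E_6,E_7,E_8$: an element $x_\alpha(1)x_\beta(1)$, with $\alpha,\beta$ orthogonal simple roots.

The elements in the last two items lie in the unipotent classes $\tilde A_1$, $3A_1$ or $2A_1$ of $\mathbf G$. These differ from the long root class $A_1$ [LS].

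### 4.3. Classical groups with $p\nmid q$

Let $\omega\in\overline{\mathbb F}_q$ have order $p$.

**Case 1: $T=PSL_n^\epsilon(q)$ and $p\mid q-\epsilon$.** Here $n\ge3$. Automorphisms of $T$ preserve the multiset of eigenvalue multiplicities of a preimage in $SL_n^\epsilon(q)$. Compare $\operatorname{diag}(\omega,\omega^{-1},1,\dots,1)$ with:

* $\operatorname{diag}(\omega,\omega,\omega^{-1},\omega^{-1},1,\dots,1)$, if $n\ge4$;
* $\operatorname{diag}(\omega,\omega,\omega^{-2})$, if $n=3$ and $p>3$;
* $\operatorname{diag}(\zeta,\zeta,\zeta^{-2})$ with $|\zeta|=9$, if $n=p=3$ and $9\mid q-\epsilon$.

All these matrices have order $p$ in $T$, and in each comparison the multiplicities differ.

This leaves $n=p=3$ and $(q-\epsilon)_3=3$. A Sylow $3$-subgroup of $SL_3^\epsilon(q)$ then has order $27$. It is generated by $\operatorname{diag}(1,\omega,\omega^2)$ and a cyclic permutation matrix. All its noncentral elements have eigenvalues $1,\omega,\omega^2$. By (Q4), $T$ has one class of elements of order $3$. This is row 2.

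**Case 2: all other cases, except $Sp_4(2^f)$ and $P\Omega_8^+(q)$.** Let $\hat T$ be the corresponding quasisimple matrix group. Now $p$ divides neither $|Z(\hat T)|$ nor the index of $\hat T$ in the full isometry group. An element of order $p$ in $T$ has a unique lift of order $p$. Automorphisms of $T$ preserve the dimension of the fixed space of this lift.

By [We] (see also [GLS, §4.10]), a Sylow $p$-subgroup has the form $C\wr Q$. Here $C$ is cyclic and $Q$ is a Sylow subgroup of some $S_k$. The $k$ base factors act on distinct summands of a direct decomposition of the natural module.

As the Sylow subgroup is noncyclic, $k\ge2$. Take $x_1,x_2$ of order $p$ in two different base factors. Then $x_1$ and $x_1x_2$ have fixed spaces of different dimensions, so $A$ is not transitive.

In the last two cases, $x(a_1,\dots,a_n)$ denotes the element of a maximal torus on which the standard character $e_i$ takes the value $\omega^{a_i}$.

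**Case 3: $T=Sp_4(q)$, $q=2^f\ge4$.** Here $p\mid q^2-1$. A Sylow subgroup lies in $SL_2(q)^2$, and its elements of order dividing $p$ are the $x(a,b)$. The roots are $\pm2e_i$ and $\pm e_1\pm e_2$.

If $p\ge5$, then $x(1,2)$ is regular and $x(1,0)$ is not. So $A$ is not transitive, by (Q5).

If $p=3$, there are two classes of elements of order $3$, represented by $x(1,0)$ and $x(1,1)$. Their centralizers have roots $\pm2e_2$ (long) and $\pm(e_1-e_2)$ (short), respectively. So field automorphisms fix both classes, and the graph automorphism interchanges them. This is row 3.

**Case 4: $T=P\Omega_8^+(q)$.** The roots are $\pm e_i\pm e_j$, and $p\mid q^4-1$.

If $p\mid q^2-1$, then $T$ contains conjugates of $x(1,0,0,0)$ and $x(1,1,0,0)$. Their centralizers have $12$ and $6$ roots, so $A$ is not transitive.

If $p\mid q^2+1$, a Sylow subgroup lies in $\Omega_4^-(q)^2$. Its elements of order dividing $p$ are the $x(a,aq,b,bq)$. For $p>5$, choose $b\not\equiv0,\pm1,\pm q\pmod p$. Then $x(1,q,b,bq)$ is regular and $x(1,q,0,0)$ is not, so $A$ is not transitive.

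Let $p=5$. Under the Weyl group, each nontrivial $x(a,aq,b,bq)$ is conjugate to one of
$$x(1,2,0,0),\qquad x(1,1,2,2),\qquad x(1,1,2,-2).$$
All three occur, because replacing $b$ by $bq$ is a signed permutation with one sign change. The root systems of their centralizers have bases
$$\{e_3-e_4,\ e_3+e_4\},\qquad\{e_1-e_2,\ e_3-e_4\},\qquad\{e_1-e_2,\ e_3+e_4\}.$$
These are the three pairs of end nodes of the Dynkin diagram, and the three subsystems are not conjugate under the Weyl group.

By (Q4), $T$ has exactly three classes of elements of order $5$. Diagonal and field automorphisms fix each class, and the diagram symmetries permute them naturally. This is row 5.

### 4.4. Exceptional groups with $p\nmid q$

The groups ${}^2B_2(q)$ and ${}^2G_2(q)$ have cyclic Sylow $p$-subgroups. For ${}^2F_4(q)$ with $q=2^f\ge8$, we use the following facts from [Ma, §1].

* There is one class of elements of order $3$. Its centralizer is $SU_3(q)$, which contains a Sylow $3$-subgroup. This gives row 4 for $p=3$.
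* For $p\ge5$, a noncyclic Sylow $p$-subgroup lies in a Sylow torus $C_d\times C_d$, where $d$ is $q-1$, $q+1$ or $q\pm\sqrt{2q}+1$.

For the other types we use the notation of (Q6). Recall that $p$ divides $\Phi_j(q)$ only for $j=ep^i$ with $i\ge0$. The order polynomials show that $r\ge2$ when $p=3$. They also show that no $\Phi_{ep^i}$ with $i\ge1$ occurs when $r\le2$ and $p\ge5$. Thus

$$\text{if }r\le2\text{ and }p\ge5,\text{ then }\mathbf S^F\text{ contains a Sylow }p\text{-subgroup of }\mathbf G^F. \tag{2}$$

In particular, we may assume that $r\ge2$.

#### Rank at least three

The next lemma adapts the standard count for constant-weight linear codes [Bo].

**Lemma 6.** *Suppose $F$ defines an $\mathbb F_q$-structure. Let $D\cong C_p^s$, with $s\ge2$, be a subgroup of $\mathbf G^F$ contained in an $F$-stable maximal torus. Suppose that $D\cap Z(\mathbf G)=1$ and that $\dim C_{\mathbf G}(x)$ is constant on $D\setminus\{1\}$. Put $e'=\operatorname{lcm}(2,e)$. Then $\mathbf G$ has at least $(e'+1)^s-1$ roots.*

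*Proof.* Let $w>0$ be the number of roots that are nontrivial on a given $x\in D\setminus\{1\}$. Let $N$ be the number of roots that are nontrivial on $D$. For a hyperplane $D_0$ of $D$, let $N_0$ be the number of roots whose kernel on $D$ is $D_0$.

Count the pairs $(\alpha,x)$ with $\alpha(x)\ne1$, first for $x\in D$ and then for $x\in D_0$:
$$w(p^s-1)=N(p^s-p^{s-1}),\qquad w(p^{s-1}-1)=(N-N_0)(p^{s-1}-p^{s-2}).$$
These equations give $N_0=w/p^{s-1}>0$. So every hyperplane of $D$ is the kernel of some root.

For each root $\alpha$ there is a root $\beta$ with $\alpha\circ F=q\beta$. Since $F$ fixes $D$ pointwise, the set of restrictions of roots to $D$ is invariant under $\langle-1,q\rangle\le\mathbb F_p^\times$. This group has order $e'$, so $N_0\ge e'$ for every hyperplane. As $p\ge e'+1$,
$$N\ge e'(1+p+\dots+p^{s-1})\ge(e'+1)^s-1. \qquad ∎$$

Suppose $r\ge3$ and $A$ is transitive. By (Q5), Lemma 6 applies to a complement $D$ of $E\cap Z(\mathbf G)$ in $E$. Its rank $s$ equals $r$, except for $E_6^\epsilon(q)$ with $p=3$ dividing $q-\epsilon$, where $s=5$. The possibilities are:

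| $e$ | Type | $s$ | Roots required | Roots available |
|---|---|---|---|---|
| 1, 2 | $F_4,E_6,{}^2E_6$ | $\ge4$ | $\ge80$ | $\le72$ |
| 1, 2 | $E_7,E_8$ | $\ge7$ | $\ge2186$ | $\le240$ |
| 3, 6 | $E_6,{}^2E_6,E_7,E_8$ | $\ge3$ | $\ge342$ | $\le240$ |
| 4 | $E_8$ | $4$ | $\ge624$ | $240$ |

Each line is a contradiction.

#### Rank two

Table 2 lists all remaining cases. The groups $W$ are taken from [BMM], and $G_i$ in that column is Shephard–Todd notation. In each case $W$ contains a reflection of order $m$, and we put $h=|W/Z(W)|/m$.

**Table 2.**

| Type | $e$ or $d$ | $W$ | $W/Z(W)$ | $m$ | $h$ |
|---|---|---|---|---|---|
| $G_2,{}^3D_4$ | $1,2$ | $D_{12}$ | $S_3$ | 2 | 3 |
| ${}^3D_4$ | $3,6$ | $G_4$ | $A_4$ | 3 | 4 |
| $F_4$; $E_6$; ${}^2E_6$ | $3,6$; $6$; $3$ | $G_5$ | $A_4$ | 3 | 4 |
| $F_4,E_6,{}^2E_6,E_7$ | $4$ | $G_8$ | $S_4$ | 4 | 6 |
| $E_8$ | $8$; $12$ | $G_9$; $G_{10}$ | $S_4$ | 4 | 6 |
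| $E_8$ | $5,10$ | $G_{16}$ | $A_5$ | 5 | 12 |
| ${}^2F_4$ | $q-1$ | $D_{16}$ | $D_8$ | 2 | 4 |
| ${}^2F_4$ | $q+1$ | $G_{12}$ | $S_4$ | 2 | 12 |
| ${}^2F_4$ | $q\pm\sqrt{2q}+1$ | $G_8$ | $S_4$ | 4 | 6 |

Here $p\nmid|Z(\mathbf G^F)|$, so we identify $E\cong C_p^2$ with its image in $T$. Call its $p+1$ subgroups of order $p$ *points*.

**Step 1: $W$ controls $T$-conjugacy in $E$.** Suppose $x$ and $y=x^t$ lie in $E$, with $t\in\mathbf G^F$. Then $\mathbf S$ and $\mathbf S^t$ are Sylow tori of $C_{\mathbf G}(y)$. So $tc$ normalizes $\mathbf S$ for some $c\in C_{\mathbf G}(y)^F$, and $x^{tc}=y$.

**Step 2: outer automorphisms.** The standard Frobenius map $\varphi_\ell$ sends a semisimple element $x$ to a $\mathbf G$-conjugate of $x^\ell$. The graph automorphism of $E_6$ sends $x$ to a conjugate of $x^{-1}$. Diagonal automorphisms preserve $\mathbf G$-classes. By (Q4), all these automorphisms fix every $T$-class of subgroups of order $p$.

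Together with $T$ they generate a subgroup $A_0$ of index $g$ in $\operatorname{Aut}(T)$. Here $g=2$ for $G_2(3^f)$ and $F_4(2^f)$, and $g=1$ otherwise.

**Step 3: necessity.** Suppose $A$ is transitive. By Steps 1 and 2, $W$ has at most $g$ orbits on points.

If $g=2$, then $p\ge5$, so $E=\Omega_1(P)$ for a Sylow subgroup $P$ by (2). Hence $A=TN_A(E)$. It follows that $N_A(E)$ permutes the $W$-orbits transitively, so they have equal length.

The centre $Z(W)$ acts by scalars, and a reflection of order $m$ fixes a point. So some orbit has length at most $h$. Therefore
$$p+1\le gh. \tag{3}$$

We combine (3) with $p\nmid q$ and $p\equiv1\pmod e$.

* For $e=1,2$, we get $T=G_2(3^f)$, $p=5$ and $f$ even (row 6).
* For $e=3,6$, we get $T=F_4(2^f)$, $p=7$ and $3\nmid f$ (row 8).
* For $e=4$, we get $p=5$ (row 7).
* For $e=8,12$, there is no solution.
* For $e=5,10$, we get $p=11$ (row 9).

For ${}^2F_4(2^f)$ we have $p\ge5$ and $g=1$. The case $d=q-1$ violates (3). The case $d=q\pm\sqrt{2q}+1$ gives $p=5$, which always divides $q^2+1$ (row 4). If $d=q+1$, then $p\le11$. As $f$ is odd, neither $5$ nor $7$ divides $2^f+1$. So $p=11$ and $f\equiv5\pmod{10}$ (row 10).

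**Step 4: sufficiency.** In each surviving case $p\nmid|W|$. So $W$ acts faithfully on $E$, and $W/Z(W)$ embeds in $PGL_2(p)$. A point stabilizer in $W/Z(W)$ is a $p'$-subgroup of $C_p\rtimes C_{p-1}$. It is therefore cyclic of order dividing $p-1$, and by Table 2 this order is at most $m$. Hence every orbit has length at least $h$.

By (2), every subgroup of order $p$ is conjugate to a point. In rows 4, 7, 9 and 10 we have $p+1=h$, so $T$ itself is transitive.

In rows 6 and 8 we have $p+1=2h$, so there are at most two $T$-classes. In each row there is an element $x$ of order $p$ whose centralizer has short roots but no long roots:

* In $G_2(q)$, take $x$ of order $5$ in a long root subgroup $SL_2(q)$. It is conjugate to $\alpha^\vee(\omega)$ with $\alpha$ long. Since $|\langle\beta,\alpha^\vee\rangle|\le2$ for all roots $\beta$, the roots trivial on this element are the two short roots orthogonal to $\alpha$.
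* In $F_4(q)$, take $x$ of order $7$ in a subgroup $SL_3(2)$ of a long root $A_2$. It is conjugate to $\lambda(\omega)$, where $\lambda=(1,2,-3,0)$ in the usual coordinates. No long root $\pm e_i\pm e_j$ vanishes on $\lambda$ modulo $7$, whereas the short root $e_4$ does.

The graph automorphism interchanges long and short roots, so it moves the class of $\langle x\rangle$. Thus there are exactly two classes, and $A$ is transitive if and only if $A\not\le A_0$.

**Step 5: elements.** Assume that $A$ is transitive on subgroups, and fix $x$ of order $p$. Let $\mu\le\mathbb F_p^\times$ consist of those $k$ for which $x^k$ is $A$-conjugate to $x$. Then $A$ is transitive on elements if and only if $\mu=\mathbb F_p^\times$.

Since $F(x)=x$, Step 2 shows that $\mu$ contains $q$ or $-q$. Also $-1\in\mu$ whenever $-1$ lies in the Weyl group of $\mathbf G$. This gives $\mu=\mathbb F_p^\times$ in rows 4, 7, 8 and 9.

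In row 6, $A$ contains an odd power of the graph automorphism, whose square is $\varphi_3$. So $\mu$ contains an odd power of $3$, which generates $\mathbb F_5^\times$.

In row 10, $|W|=48$, so by Step 1 the group $T$ contributes exactly $\{\pm1\}$ to $\mu$. Write $A=T\langle\varphi_2^k\rangle$ with $k=|\operatorname{Aut}(T):A|$. Then $\mu=\langle-1,2^k\rangle$. This equals $\mathbb F_{11}^\times$ if and only if $5\nmid k$.

This completes the proof of Proposition 5. ∎

## 5. Proofs of the main results

**Proof of Theorems A and B.** By Lemma 1 we may assume $O_{p'}(G)=1$. Condition (a) implies transitivity by Sylow's theorem. In (b) and (c), all elements of order $p$ lie in $\Omega_1(P)$ and $T$ respectively. So these conditions also imply transitivity, using Proposition 5 for (c). Theorem B follows from Proposition 5 in the same way.

Conversely, suppose $A$ is transitive. By Lemma 2 and Proposition 3, either (b) holds, or $G$ is almost simple and its socle $T$ contains every element of order $p$. Assume the latter. By Proposition 5, either $T$ has cyclic Sylow $p$-subgroups or $(p,T,A)$ is in Table 1. It remains to prove $p\nmid|G:T|$.

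It suffices to show that a Sylow $p$-subgroup of $\operatorname{Out}(T)$ lifts isomorphically to $\operatorname{Aut}(T)$. For then a subgroup of order $p$ in $G/T$ would give an element of order $p$ in $G\setminus T$.

Alternating and sporadic groups have no outer automorphisms of odd order, so let $T$ be of Lie type. If $p\nmid|\operatorname{Inndiag}(T):T|$, the lift exists by the splitting in (Q5).

Otherwise $T=PSL_n^\epsilon(q)$ with $p\mid(n,q-\epsilon)$, or $T=E_6^\epsilon(q)$ with $p=3$. These groups have noncyclic Sylow $p$-subgroups, so we are in row 2. Cubes prime to $3$ are $\pm1$ modulo $9$, so $q$ is not a cube. Thus $|\operatorname{Out}(T)|_3=3$, and $\operatorname{diag}(\omega,1,1)$ gives the required lift. ∎

**Proof of Corollary C.** Clearly (2) implies (1).

Assume (1) and apply Theorem A. In cases (a) and (b), $P$ is homocyclic. In case (c), $P$ is a Sylow subgroup of $T$. By §4 and [At], it is homocyclic except in three situations:

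* $p=3$ and $T={}^2F_4(q)'$. Here $P$ is isomorphic to a Sylow $3$-subgroup of $SU_3(q)$. Taking monomial matrices gives $P\cong P_a$ with $3^a=(q+1)_3$.
* $p=3$ and $T=Ru$ or $J_4$. Here $P\cong3^{1+2}_+\cong P_1$.
* $p=5$ and $T=Th$. Here $P\cong5^{1+2}_+$.

So (3) holds.

Assume (3). If $P$ is homocyclic of rank $n$, apply Proposition 4 with $H$ a Singer cycle of order $p^n-1$. If $P=P_a$, take ${}^2F_4(q)'$ with $q=2^{3^{a-1}}$. If $P=5^{1+2}_+$, take $Th$. Each of these groups has one class of elements of order $p$, so (2) holds. ∎

**Proof of Corollary D.** The subgroup $V=\Omega_1(Z(O_p(\mathcal F)))$ is normal in $\mathcal F$ and invariant under $\operatorname{Aut}(\mathcal F)$. So it contains every element of order $p$ of $S$. The subgroup $C=C_S(V)$ is weakly closed, centric and $\operatorname{Aut}(\mathcal F)$-invariant.

Every $\mathcal F$-morphism between subgroups of $V$ extends to $V$, and then to $C$ by the extension axiom. Hence $\mathcal E=N_{\mathcal F}(C)$ is a constrained saturated fusion system on $S$, with the same classes of subgroups of order $p$ as $\mathcal F$.

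By the model theorem [AKO, Theorem III.5.10], $\mathcal E=\mathcal F_S(G)$ for a finite group $G$ with Sylow subgroup $S$, where $C\trianglelefteq G$ and $C_G(C)\le C$. This group is unique up to an isomorphism that is the identity on $S$. Thus every element of $\operatorname{Aut}(\mathcal F)$ extends to an automorphism of $G$.

So the subgroups of order $p$ of $G$ are fused, $O_{p'}(G)=1$, and $O_p(G)\ne1$. For odd $p$, Proposition 3 shows that $S$ is homocyclic.

For $p=2$, we use [GZ, Theorem 1.2, Lemma 2.6 and Theorem 3.4]. These say that such a group either has a unique involution, or is solvable with Sylow $2$-subgroups in the Li–Zhu list. In both cases $S$ is as claimed. ∎
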